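# Mapping tori and a short proof of Meir's PSH lattice theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meir proved that each tensor factor of his universal ring of invariants is either a polynomial ring in one variable or has a lattice that is a positive self-adjoint Hopf algebra. He also classified the cuspidal elements of this lattice. We give a short proof. Every connected covering is a mapping torus, and averaging mapping tori against characters gives an orthogonal basis of primitive elements with the norms of the power sums. The lattice is then a tensor product of rings of symmetric functions, so no structure constant has to be computed. We also show that the resulting Schur basis is exactly Meir's basis.

## 1. Introduction

Throughout, $K$ is an algebraically closed field of characteristic zero with an involution $a\mapsto\bar a$ that inverts roots of unity. Forms over $K$ are linear in the first variable and conjugate-linear in the second.

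A *PSH-algebra*, as defined by Zelevinsky [Z], is a connected graded Hopf algebra over $\mathbb Z$ with a homogeneous orthonormal basis such that:

- product and unit are adjoint to coproduct and counit;
- all structure constants of these four maps are non-negative.

Its *cuspidal elements* are the primitive basis elements.

### The known result

In [M1], Meir introduced the universal ring of invariants $K[X]$, a Hopf algebra spanned by closed tensor diagrams. He found a PSH lattice in it in the case of a single endomorphism, and asked about the general case. In [M2] he showed that
$$K[X]=\bigotimes_{\Gamma_0}K[X]_{\Gamma_0},$$
where $\Gamma_0$ runs over the irreducible diagrams and $K[X]_{\Gamma_0}$ is spanned by the finite coverings of $\Gamma_0$. When $\pi_1(\Gamma_0)$ is the free group $F_m=\langle z_1,\dots,z_m\rangle$ with $m\ge1$, he constructed a lattice $\mathcal H_{\Gamma_0}\subset K[X]_{\Gamma_0}$. We recall these definitions in Sections 4 and 5.

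The index set for the cuspidal elements makes sense for any group $G=N\rtimes\langle t\rangle$ with $\langle t\rangle\cong\mathbb Z$. For $G=F_m$, take $t=z_1$ and let $N$ be the kernel of the map to $\mathbb Z$ sending every $z_i$ to $1$.

The *twist* $t^i\mathcal O$ of an $N$-set $\mathcal O$ is the same set with $n\in N$ acting as $t^{-i}nt^i$. A finite transitive $N$-set is *strongly finite* if $t^k\mathcal O\cong\mathcal O$ for some $k>0$. Let $k=k(\mathcal O)$ be the least such integer. Make the following choices.

1. Choose one strongly finite transitive $\mathcal O$ from each class under isomorphism and twisting, and an isomorphism $\Phi:t^k\mathcal O\to\mathcal O$. Put $B=\operatorname{Aut}_N(\mathcal O)$, and let $\rho(b)=\Phi b\Phi^{-1}$ for $b\in B$.
2. Choose one irreducible representation $W$ of $B$ from each $\rho$-orbit, and let $l=l(W)$ be the length of that orbit. Choose $T_W\in GL(W)$ of finite order with $T_W\rho^l(b)=bT_W$ for all $b\in B$.

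Such a $T_W$ exists: any nonzero intertwiner has a power that commutes with $B$ and is therefore scalar, and we can rescale.

Let $\Pi$ be the set of chosen pairs $\pi=(\mathcal O,W)$, and put $\deg\pi=|\mathcal O|\,k(\mathcal O)\,l(W)$. This is Meir's set $FT(G,N)$, with $\mathcal O$ taken up to twisting as in his construction.

**Meir's theorem** ([M2, Theorems 1.2, 7.3 and 7.5]). *For $m\geq1$, the lattice $\mathcal H_{\Gamma_0}$ is a PSH-algebra. Its cuspidal elements are in bijection with $\Pi$, and the one indexed by $\pi$ has degree $\deg\pi$.*

The proof in [M2] is the only one I know of. It decomposes the coinvariants $(KS_n^m)_{S_n}$ into twisted coinvariants of wreath products, and classifies the invariant representations of these by Clifford theory. It then proves positivity by computing the action of intertwiners on isotypic components of restricted representations.

### What is new

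Let $A_G$ be the vector space whose basis is the set of isomorphism classes of finite $G$-sets, graded by cardinality. The product is disjoint union, transitive $G$-sets are primitive, and
$$\langle Z,Z'\rangle=|\operatorname{Iso}_G(Z,Z')|.$$
Thus $A_G=\operatorname{Sym}(P)$, where $P$ is the span of the transitive $G$-sets. Let $\Lambda$ be the ring of symmetric functions over $\mathbb Z$, and $\Lambda_K=\Lambda\otimes K$. Formula (3) below defines explicit elements $p_{\pi,j}\in P$ of degree $j\deg\pi$.

**Theorem A.** *Let $G=N\rtimes\langle t\rangle$ be any group with $\langle t\rangle\cong\mathbb Z$. Sending the power sum $p_j$ in the factor $\pi$ to $p_{\pi,j}$ defines an isometric isomorphism of Hopf algebras*
$$\bigotimes_{\pi\in\Pi}\Lambda_K\longrightarrow A_G .$$
*The image $\mathcal H_G$ of $\bigotimes_\pi\Lambda$ is a PSH lattice, and its cuspidal elements are exactly the $p_{\pi,1}$.*

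**Theorem B.** *If $\Gamma_0$ is irreducible with fundamental group $F_m$, $m\ge1$, then $K[X]_{\Gamma_0}\cong A_{F_m}$ as graded Hopf algebras with forms. Under this isomorphism $\mathcal H_{\Gamma_0}=\mathcal H_{F_m}$, and the two lattices have the same distinguished basis.*

Together these give Meir's theorem, for his lattice and for all his choices. The new points are the power sums (3), the identification of Meir's basis with Schur functions in them, and the proof itself.

The simplification comes from working only with connected coverings. Theorem A takes one count of isomorphisms and one computation with the characters of the single finite group $B$. It needs no decomposition of $(KS_n^m)_{S_n}$, no wreath products, no Clifford correspondence and no computation of structure constants. Wreath products appear in Theorem B only because Meir's definition is phrased with them.

The passage to coverings, the restriction to $N$ and the set $\Pi$ are Meir's ideas. Formula (3) is a twisted form of the change of variables from conjugacy classes to characters in the theory of Specht and Macdonald [Mac, Ch. I, Appendix B]. Orthogonality of characters on a coset is classical, and we prove the case we need. No result of [M1] or [M2] is used.

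### Standard facts

We use elementary representation theory of finite groups [S], the correspondence between coverings and $\pi_1$-sets [H, §1.3], and the following facts from [Mac, Ch. I, §§2, 4, 5, 7].

The ring $\Lambda$ is a PSH-algebra with basis the Schur functions $s_\lambda$. We have $\Lambda_K=K[p_1,p_2,\dots]$, with each $p_j$ primitive. The monomials $\prod_j p_j^{m_j}$ are orthogonal, with squared norms $\prod_j j^{m_j}m_j!$. For $\lambda\vdash c$, Frobenius's formula says that
$$s_\lambda=\frac1{c!}\sum_{\sigma\in S_c}\chi^\lambda(\sigma)\prod_{\gamma\text{ a cycle of }\sigma}p_{|\gamma|},\tag{1}$$
where $\chi^\lambda$ is the character of the Specht module $\mathbb S_\lambda$.

## 2. Mapping tori

For a finite $N$-set $Y$ and $d\in\mathbb Z$, let $E_d(Y)$ be the set of bijections $g:Y\to Y$ satisfying
$$g(ny)=(t^dnt^{-d})\,g(y)\qquad(n\in N,\ y\in Y).$$
The disjoint union $E(Y)=\bigsqcup_dE_d(Y)$ is a group under composition. Each element remembers its index $d$, and indices add.

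Let $d>0$ and $g\in E_d(Y)$. Letting $t^d$ act as $g$ makes $Y$ an $N\langle t^d\rangle$-set. Define the *mapping torus* of $g$ to be the induced $G$-set
$$[g]=G\times_{N\langle t^d\rangle}Y=Y\sqcup tY\sqcup\dots\sqcup t^{d-1}Y.$$
It is characterized by this decomposition together with the condition that $t^d$ acts on the $N$-subset $Y$ as $g$. We regard it as an element of $A_G$ of degree $d|Y|$. Clearly $[xgx^{-1}]=[g]$ for $x\in\operatorname{Aut}_N(Y)$.

For a chosen $\mathcal O$, write $E_d=E_d(\mathcal O)$ and $E=E(\mathcal O)$. Since $E_d=\operatorname{Iso}_N(t^d\mathcal O,\mathcal O)$, we have $E_d=B\Phi^{d/k}$ if $k\mid d$, and $E_d=\varnothing$ otherwise. So $E=B\rtimes\langle\Phi\rangle$, with $\langle\Phi\rangle\cong\mathbb Z$.

**Lemma 1.** *The finite transitive $G$-sets are exactly the $[g]$ with $g\in E_d(\mathcal O)$, where $d>0$ and $\mathcal O$ is one of the chosen $N$-sets. The $G$-set determines $\mathcal O$ and $d$. For $g,h\in E_d$,*
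$$\langle[g],[h]\rangle=\#\{x\in E_0\sqcup\dots\sqcup E_{d-1}: xgx^{-1}=h\}.\tag{2}$$
*Moreover, $[xgx^{-1}]=[g]$ for every $x\in E$.*

*Proof.* Each such $[g]$ is transitive. Conversely, in a finite transitive $G$-set, $t$ permutes the $N$-orbits in a single cycle, say of length $d$. These orbits are strongly finite, and up to isomorphism they comprise all the twists of any one of them. So exactly one chosen $\mathcal O$ occurs among them, and the $G$-set is $[t^d|_{\mathcal O}]$.

An isomorphism $[g]\to[h]$ is the same as an $N\langle t^d\rangle$-map $\mathcal O\to[h]$, because $[g]$ is induced and both $G$-sets are transitive of the same size. Such a map is onto one of the $N$-orbits $t^{-i}\mathcal O$ with $0\le i<d$. It therefore has the form $y\mapsto t^{-i}x(y)$ for a unique $i$ and a unique bijection $x$ of $\mathcal O$. A map of this form commutes with $N$ exactly when $x\in E_i$, and with $t^d$ exactly when $xg=hx$. This proves (2).

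For the last assertion, multiply $x$ on the right by a power of $g$ to bring its index into $\{0,\dots,d-1\}$. ∎

## 3. Power sums and the proof of Theorem A

Let $\pi=(\mathcal O,W)\in\Pi$, and put $r=r(W)=kl$. The stabilizer in $E$ of the isomorphism class of $W$ is
$$E_W=B\rtimes\langle\Phi^l\rangle=\bigsqcup_{j\in\mathbb Z}E_{rj}.$$
Extend $W$ to $E_W$ by letting $\Phi^{-l}$ act as $T_W$, and let $\chi_W$ be the character of this extension. The extension has finite image, so $\overline{\chi_W(g)}=\chi_W(g^{-1})$. For $j\ge1$ define
$$\boxed{\;p_{\pi,j}=\frac1{|B|}\sum_{g\in E_{rj}}\chi_W(g^{-1})\,[g].\;}\tag{3}$$
This element lies in $P$ and has degree $rj|\mathcal O|=j\deg\pi$.

**Lemma 2.** *The $p_{\pi,j}$ form an orthogonal basis of $P$, and $\langle p_{\pi,j},p_{\pi,j}\rangle=j$.*

*Proof.* By Lemma 1, $P$ is the orthogonal direct sum of the spaces
$$P_{\mathcal O,d}=\operatorname{span}\{[g]:g\in E_d(\mathcal O)\},$$
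where $d$ is a positive multiple of $k(\mathcal O)$. Fix $\mathcal O$, $d$ and an element $g_0\in E_d$. For each chosen $W$ with $r(W)\mid d$, write $p_W=p_{(\mathcal O,W),\,d/r(W)}$. These are the elements (3) attached to $P_{\mathcal O,d}$.

*Orthogonality.* By (2),
$$\langle p_V,p_W\rangle=\frac1{|B|}\sum_{x\in E_0\sqcup\dots\sqcup E_{d-1}}\Bigg(\frac1{|B|}\sum_{g\in g_0B}\chi_V(g^{-1})\chi_W(xgx^{-1})\Bigg).$$
Let $W^x$ be the space $W$ on which $g\in B\langle g_0\rangle$ acts as $xgx^{-1}$. The innermost summand is the trace of $g$ on $\operatorname{Hom}_K(V,W^x)$. Averaging over $B$ projects onto the invariants, so the expression in parentheses is the trace of $g_0$ on $\operatorname{Hom}_B(V,W^x)$.

By Schur's lemma, this space is zero unless $V=W$ and $x\in E_W$. In that case it is spanned by the operator by which $x$ acts on $W$. This operator is fixed by $g_0$, so the trace is $1$. There are $|B|\,d/r(W)$ such $x$ in the sum. Hence
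$$\langle p_V,p_W\rangle=\delta_{V,W}\,d/r(W).$$
In particular, the $p_W$ are linearly independent.

*Spanning.* Extend $g\mapsto[g]$ linearly to a surjection $KE_d\to P_{\mathcal O,d}$. By Lemma 1 it is invariant under conjugation by $E$. In particular, $[ab]=[ba]$ for $a\in KE_d$ and $b\in KB$.

The primitive central idempotents $e_W$ of $KB$ sum to $1$ and are permuted by $E$. Therefore $P_{\mathcal O,d}$ is the sum of the images of the spaces $e_WKE_d$, where $W$ runs over the chosen representations only. There are two cases.

- If $r(W)\nmid d$, then $ge_Wg^{-1}\ne e_W$ for every $g\in E_d$, so $e_Wge_W=0$. Thus $[e_Wg]=[e_Wge_W]=0$, and the image is zero.
- If $r(W)\mid d$, the action on $W$ identifies $e_WKE_d=(e_WKB)g_0$ with $\operatorname{End}_K(W)$ as a $KB$-bimodule. The map $[\,\cdot\,]$ kills all commutators in $\operatorname{End}_K(W)$, and these span a hyperplane. So the image has dimension at most one.

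Hence $\dim P_{\mathcal O,d}$ is at most the number of the $p_W$, and they form a basis. ∎

**Proof of Theorem A.** By Lemma 2, $A_G=\operatorname{Sym}(P)$ is the polynomial algebra on the primitive elements $p_{\pi,j}$. So the map in the theorem is an isomorphism of Hopf algebras.

For transitive $G$-sets $u_i$ and $v_i$, counting isomorphisms of disjoint unions gives
$$\langle u_1\cdots u_a,\;v_1\cdots v_a\rangle=\sum_{\sigma\in S_a}\prod_{i}\langle u_i,v_{\sigma(i)}\rangle,$$
and products of different lengths are orthogonal. By sesquilinearity the same holds for all $u_i,v_i\in P$. So the monomials $\prod p_{\pi,j}^{m_{\pi,j}}$ are orthogonal, with squared norms $\prod j^{m_{\pi,j}}m_{\pi,j}!$, and the map is an isometry.

It follows that $\mathcal H_G\cong\bigotimes_\pi\Lambda$ is a PSH lattice. Write $s_{\pi,\lambda}$ for the image of $s_\lambda$ in the factor $\pi$. The basis of $\mathcal H_G$ consists of the finite products $\prod_\pi s_{\pi,\lambda(\pi)}$.

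By (1), such a product contains the monomial $\prod_\pi p_{\pi,1}^{|\lambda(\pi)|}$ with nonzero coefficient. In characteristic zero, the space of primitive elements of $\operatorname{Sym}(P)$ is $P$. So the product is primitive exactly when $\sum_\pi|\lambda(\pi)|=1$, that is, when it equals some $p_{\pi,1}$. ∎

Counting the basis of Lemma 2 in degree $n$ also recovers [M2, Proposition 1.3]: the conjugacy classes of subgroups of index $n$ in $G$ are equinumerous with the $\pi\in\Pi$ whose degree divides $n$.

**Example.** Let $G=\langle b,t\mid tbt^{-1}=b^{-1}\rangle$, $N=\langle b\rangle$, $\mathcal O=\mathbb Z/3$ and $\Phi(y)=-y$. Take for $W$ a nontrivial character of $B=\mathbb Z/3$, with $T_W=1$. Then $k=1$, $l=2$, and $E_2$ consists of the translations $g_a(y)=y+a$. By (2), $[g_1]=[g_2]$, and $[g_0]$ and $[g_1]$ have $6$ and $3$ automorphisms respectively. The cuspidal element is $\frac13([g_0]-[g_1])$. It has degree $6$ and squared norm $(6+3)/9=1$.

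## 4. From diagrams to $F_m$-sets

This section proves the first assertion of Theorem B.

Fix finitely many labels, each with a prescribed number of ordered input and output ports. A *diagram* is a finite set of labelled boxes, with wires matching all the outputs bijectively to all the inputs. We view it as a graph. The ring $K[X]$ has the isomorphism classes of diagrams as a basis. Its product is disjoint union, connected diagrams are primitive, and the form counts isomorphisms.

A *morphism* of diagrams is a map of graphs that preserves labels and ports. It is bijective on the ports of each box, so a morphism of connected diagrams is a surjective covering. Conversely, every finite covering of a diagram inherits a unique diagram structure. A connected diagram is *irreducible* if every morphism from it to a connected diagram is an isomorphism.

Meir proves the next lemma using universal covering trees. We use instead the minimum base construction from the theory of anonymous networks; see [YK] and [BV].

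**Lemma 3.** *Every connected diagram $\Gamma$ has a morphism to an irreducible diagram $\Gamma_0$. The diagram $\Gamma_0$ is unique up to isomorphism, and the morphism $\Gamma\to\Gamma_0$ is unique.*

*Proof.* The *record* of a walk lists the labels and ports it passes through, where wires may be traversed in either direction. The *view* of a box is the set of records of all walks starting there. Morphisms preserve views, by path lifting.

The view of a box determines its label. For each port of the box, it also determines the port at the other end of the wire and the view of the box there. So identifying boxes with equal views gives a diagram $\bar\Gamma$ and a morphism $\Gamma\to\bar\Gamma$. The diagram $\bar\Gamma$ depends only on the set of views occurring in $\Gamma$. Its boxes have distinct views, so every morphism out of it is injective. Hence it is irreducible.

If $\Gamma_0$ is irreducible, then $\Gamma_0\cong\bar\Gamma_0$. A morphism $\Gamma\to\Gamma_0$ is onto and preserves views, so $\bar\Gamma_0=\bar\Gamma$. The morphism must send each box to the unique box of $\Gamma_0$ with the same view. ∎

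Grouping connected diagrams according to $\Gamma_0$ gives $K[X]=\bigotimes_{\Gamma_0}K[X]_{\Gamma_0}$. By uniqueness of the morphism to $\Gamma_0$, every isomorphism between diagrams covering $\Gamma_0$ is an isomorphism of coverings. Taking the fibre over a base point is an equivalence between finite coverings of $\Gamma_0$ and finite $F_m$-sets, and it respects disjoint unions. So
$$K[X]_{\Gamma_0}\cong A_{F_m}$$
as Hopf algebras with forms, graded by the number of sheets. For $m=0$ this is a polynomial ring in one variable.

## 5. The lattice is Meir's lattice

### Meir's definition

We first restate the definition in [M2, §7] in our notation. Fix $\pi=(\mathcal O,W)$ and a partition $\lambda\vdash c$.

Put $D_c=B\wr S_c=\operatorname{Aut}_N(\mathcal O^{\sqcup c})$ and $D=D_{cl}$. Let $\Phi$ act on a union of copies of $\mathcal O$ by acting on each copy, and let $\xi$ be conjugation by $\Phi$. Split $\mathcal O^{\sqcup cl}$ into blocks of $c$ copies, numbered $0,\dots,l-1$. Let $Q=D_c^{\,l}\subset D$ be the subgroup preserving each block. Let $\tau\in D$ be the shift taking block $i$ to block $i-1$ modulo $l$.

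The space $U=\mathbb S_\lambda\otimes W^{\otimes c}$ is a representation of $E_W\wr S_c$, a group containing both $D_c$ and $\Phi^l$. Let $(a_0,\dots,a_{l-1})\in Q$ act on $M_0=U^{\otimes l}$ as
$$a_0\otimes\xi(a_1)\otimes\dots\otimes\xi^{l-1}(a_{l-1}),$$
and put $M=KD\otimes_{KQ}M_0$. Meir's operator $T$ on $M$ is defined by $T\xi(x)=xT$ for $x\in D$ and
$$T\big(1\otimes(u_0\otimes\dots\otimes u_{l-1})\big)=\tau\otimes(\Phi^{-l}u_{l-1}\otimes u_0\otimes\dots\otimes u_{l-2}).\tag{4}$$

The module $M$ is one of the standard irreducible representations of the wreath product $D$ [Mac, Ch. I, Appendix B]. Meir regards $T/\dim M$ as an element of the Wedderburn block $\operatorname{End}(M)\subset KD$, and maps it to $A_{F_m}$ by $x\mapsto[x\Phi]$.

To see that this is the map used in [M2, §§4–6], let $h$ be the $N$-automorphism of $[\Phi]$ that equals $x$ on $\mathcal O^{\sqcup cl}$ and is the identity on its other $k-1$ translates. Meir's covering is the one in which each $z_i$ acts as $hz_i$. Since $hz_i=(ht)(t^{-1}z_i)$ with $t^{-1}z_i\in N$, this is the $F_m$-set in which $N$ acts as before and $t$ acts as $ht$. On $\mathcal O^{\sqcup cl}$ we have $(ht)^k=x\Phi$, so this $F_m$-set is $[x\Phi]$.

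By Fourier inversion [S, §6.2], the coefficient of $x$ in $T/\dim M$ is $\operatorname{tr}(Tx^{-1}\mid M)/|D|$. So Meir's element is
$$b_{\pi,\lambda}=\frac1{|D|}\sum_{x\in D}\operatorname{tr}(Tx^{-1}\mid M)\,[x\Phi].\tag{5}$$
By definition, $\mathcal H_{\Gamma_0}$ has as basis the finite products $\prod_\pi b_{\pi,\lambda(\pi)}$. Theorem B therefore follows from the next lemma.

### The comparison

**Lemma 4.** *We have $b_{\pi,\lambda}=s_{\pi,\lambda}$.*

*Proof.* Mapping tori and traces obey the same cycle rule.

**(i)** Suppose that $g\in E_d(Y)$, with $d>0$, permutes the parts of a partition of $Y$ into $N$-subsets. For each cycle $\gamma$, choose a part $Y_\gamma$ in it, and let $g_\gamma=g^{|\gamma|}|_{Y_\gamma}\in E_{d|\gamma|}(Y_\gamma)$ be the first return map. Then $[g]=\prod_\gamma[g_\gamma]$. Indeed, the sets $t^iY_\gamma$ with $0\le i<d|\gamma|$ partition $[g]$.

**(ii)** Suppose that an operator on a tensor power applies a linear map to each factor and permutes the factors. Its trace is the product, over the cycles of the permutation, of the traces of the composites of these maps around the cycles. This follows by expanding in a basis.

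Write $\mathbb E$ for the average over a finite set. We simplify (5) in three steps.

*Step 1: remove the induction.* Let $\Phi$ act on $M$ as $T^{-1}$. This makes $M$ a representation of $D\rtimes\langle\Phi\rangle$. The element $\theta=\tau\Phi=\Phi\tau$ normalizes $Q$, and by (4) it preserves $M_0$. So $M$ is induced from the representation $M_0$ of $Q\langle\theta\rangle$. For $y\in D\Phi$, the induced character formula gives
$$\operatorname{tr}(y^{-1}\mid M)=\frac1{|Q|}\sum_{\substack{x\in D\\ x^{-1}yx\in Q\theta}}\operatorname{tr}(x^{-1}y^{-1}x\mid M_0).$$
Substituting this in (5) and using $[x^{-1}yx]=[y]$, we get
$$b_{\pi,\lambda}=\mathbb E_{y\in Q\theta}\ \operatorname{tr}(y^{-1}\mid M_0)\,[y].$$

*Step 2: pass to one block.* An element $y=(a_0,\dots,a_{l-1})\theta$ permutes the $l$ blocks cyclically. Its first return map on block $0$ is
$$y'=a_0\Phi\,a_1\Phi\cdots a_{l-1}\Phi=a_0\,\xi(a_1)\cdots\xi^{l-1}(a_{l-1})\,\Phi^l .$$
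By (i), $[y]=[y']$.

By (4), $y^{-1}$ acts on $M_0$ by applying $\xi^i(a_i)^{-1}$ to factor $i$ and moving it to position $i+1$ modulo $l$, with an extra $\Phi^{-l}$ applied to the last factor. The composite around the cycle is $y'^{-1}$. So (ii) gives $\operatorname{tr}(y^{-1}\mid M_0)=\operatorname{tr}(y'^{-1}\mid U)$. As $a_0$ varies, $y'$ runs once through $D_c\Phi^l$. Therefore
$$b_{\pi,\lambda}=\mathbb E_{y'\in D_c\Phi^l}\ \operatorname{tr}(y'^{-1}\mid U)\,[y'].$$

*Step 3: pass to single orbits.* An element $y'\in D_c\Phi^l$ consists of a permutation $\sigma\in S_c$ and $c$ arbitrary elements of $B\Phi^l=E_r$. Let $g_\gamma$ be its first return maps, one for each cycle $\gamma$ of $\sigma$. For fixed $\sigma$, the $g_\gamma$ are independent and uniformly distributed on the sets $E_{r|\gamma|}$. By (i) and (ii),
$$\operatorname{tr}(y'^{-1}\mid U)\,[y']=\chi^\lambda(\sigma)\prod_\gamma\chi_W(g_\gamma^{-1})\,[g_\gamma].$$
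Averaging, and using (3) and then (1), we obtain
$$b_{\pi,\lambda}=\frac1{c!}\sum_{\sigma\in S_c}\chi^\lambda(\sigma)\prod_\gamma p_{\pi,|\gamma|}=s_{\pi,\lambda}.\qquad∎$$

This completes the proof of Theorem B, and hence of Meir's theorem.
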